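# A Note on the Sharp Form of Magnetic Flux Quantization from ODLRO

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known proofs that off-diagonal long range order (ODLRO) quantizes the flux through a unit cell make two assumptions: the pair density matrix factorizes into finitely many terms at long distance, and it is invariant under magnetic translations. Without the first assumption, we determine the largest possible condensate fraction of a three-dimensional crystal, up to constant factors, for every uniform field and every sample size. In infinite volume it is exactly $1/q$, where $q$ is the common denominator of the three cell fluxes in units of $hc/2e$, and it is zero if any of them is irrational. Without either assumption, we prove that continuum electrons with a smooth, finite-range, superstable interaction have no ODLRO in any non-zero uniform field at any positive temperature.

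Key words: flux quantization, ODLRO, magnetic translations, vortex lattice

&nbsp;

Yang [1] characterized a superconductor by an eigenvalue of order $N$ in the reduced density matrix $\rho_2$. Sewell [2] deduced the Meissner effect from this property, and Nieh, Su and Zhao [3] treated flux quantization by the same method. In a crystal only finite translations are available. Piguet, Wang and Gruber [4], for tight-binding electrons, and Feng and Zhu [5], for a periodic potential, showed that ODLRO then makes ${\bf B}\cdot({\bf a}\times{\bf b})$ a multiple of $\phi_0=hc/2e$ for all lattice vectors ${\bf a},{\bf b}$. Rampp and Schmalian [6] allowed $g$ degenerate condensates and obtained multiples of $\phi_0/g$. Such multiplets also occur in the theory of Hofstadter superconductors [7]. The arguments of [2]–[6] postulate the long-distance form of $\rho_2$. They give no bound on the amount of condensate, and no tolerance for the flux in a finite sample. They also require a translation invariant state, which a vortex lattice need not be. This note gives the optimal bound, eqs. (19) and (20), and the resulting tolerance, eq. (21). It then removes the invariance assumption for Gibbs states without pinning, eq. (32).

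Let $c_\mu$ be the annihilation operators of an orthonormal set of orbitals, spin included. For a two-particle function $\Phi$ put

$$P(\Phi)=\sum_{\mu,\nu}\overline{\Phi(\mu,\nu)}\,c_\nu c_\mu,\qquad (\Psi,\rho_2\Phi)=\langle P(\Phi)^\dagger P(\Psi)\rangle .\tag{1}$$

Write $P(\Phi)=\sum_\mu d_\mu c_\mu$ with $d_\mu=\sum_\nu\overline{\Phi(\mu,\nu)}c_\nu$, so that $\sum_\mu\|d_\mu\|^2=\|\Phi\|^2$. Suppose that $\Phi$ vanishes unless its first argument lies in a region $X$, with number operator $N_X$. The Schwarz inequality gives

$$\|P(\Phi)\psi\|\le\|\Phi\|\,\|N_X^{1/2}\psi\| .\tag{2}$$

Let $\lambda^{(1)}\ge\lambda^{(2)}\ge\dots$ be the eigenvalues (min-max values) of $\rho_2$ with all arguments restricted to $X$. Eq. (2) contains Yang's bound $\lambda^{(1)}\le\langle N_X\rangle$. We need its extension

$$\lambda^{(1)}+\dots+\lambda^{(k)}\le\langle N_X\rangle+4k^2 .\tag{3}$$

A stronger form, with $4k$ in place of $4k^2$, follows from a recent theorem of Reuvers [8]. For completeness we derive (3) by the anticommutator method of Christiansen [9].

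Take orthonormal antisymmetric $\Phi_1,\dots,\Phi_k$. By (2) we may assume that they involve finitely many orbitals. Put $P_j=P(\Phi_j)=\sum_\mu d_{j\mu}c_\mu$ and $G=\sum_jP_j^\dagger P_j$. Then $G=\sum_\mu X_\mu^\dagger c_\mu$ with $X_\mu=\sum_jd^\dagger_{j\mu}P_j$. The anticommutation relations give

$$\sum_\mu\{d_{j\mu},d^\dagger_{l\mu}\}=\delta_{jl},\qquad [P_l,P_j^\dagger]=4\sum_\nu d_{l\nu}d^\dagger_{j\nu}-2\delta_{jl},\qquad [d_{j\mu},P_l]=0 .$$

Hence, with $Y_{\nu\mu}=\sum_jd^\dagger_{j\nu}d_{j\mu}$,

$$\sum_\mu\{X_\mu^\dagger,X_\mu\}=G+\sum_{j,l,\mu}d^\dagger_{l\mu}[P_l,P_j^\dagger]d_{j\mu}\le G+4\sum_{\mu,\nu}Y_{\nu\mu}^\dagger Y_{\nu\mu}\le G+4k^2 .\tag{4}$$

The last step uses $\|Y_{\nu\mu}\|^2\le\sum_j\|d_{j\nu}\|^2\sum_l\|d_{l\mu}\|^2$. The Schwarz inequality now gives $\langle G\rangle^2\le\langle N_X\rangle(\langle G\rangle+4k^2)$, which implies (3).

Consider an infinite crystal with primitive vectors ${\bf a}_1,{\bf a}_2,{\bf a}_3$, and label a lattice vector ${\bf a}$ by its coordinates $a\in\mathbb Z^3$. The magnetic translations [10] and the vector of cell fluxes are

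$$(t_a\psi)({\bf r})=e^{\frac{ie}{2\hbar c}{\bf a}\cdot({\bf B}\times{\bf r})}\psi({\bf r}-{\bf a}),\qquad \alpha_1=\frac{{\bf B}\cdot({\bf a}_2\times{\bf a}_3)}{\phi_0}\quad\text{and cyclically}.\tag{5}$$

On pairs they act as $T_a=t_a\otimes t_a$, and

$$T_aT_b=e^{-i\pi\alpha\cdot(a\times b)}\,T_{a+b}.\tag{6}$$

Any family of unitaries obeying (6) will be called an $\alpha$-representation. We call a state *homogeneous* if $\rho_2$ is invariant under every $T_a$ and every cell contains $n>0$ electrons on average. This invariance is the one used in [2]–[6]. Nothing is assumed about the Hamiltonian, the size of the pairs, or the long-distance form of $\rho_2$.

Let $Q=\{1,\dots,L\}^3$ be a block of cells, $N=nL^3$, and $\lambda_L$ the largest eigenvalue of $\rho_2$ restricted to this block. The condensate fraction is $\lambda_L/N$. We first show that it is governed by

$$K_\alpha(F)=\sup\Big\|\sum_{a\in F}\gamma_aS_a\Big\|^2 .\tag{7}$$

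Here $F\subset\mathbb Z^3$ is finite, and the supremum is over all $\alpha$-representations $S$ and all coefficients with $\sum|\gamma_a|^2=1$. This is the best constant in a Nikolskii inequality on the noncommutative torus, cf. [11]. It increases with $F$ and is at most $|F|$.

Let $\Phi$ be a normalized pair function in the block, and put $\sigma=|F|^{-1}\sum_{a\in F}|T_a\Phi\rangle\langle T_a\Phi|$. Homogeneity gives $(\Phi,\rho_2\Phi)={\rm Tr}\,\sigma\rho_2$. The operator $\sigma$ has trace one, and by (7) its norm is at most $K_\alpha(F)/|F|$. So for every positive integer $k\le|F|/K_\alpha(F)$,

$$\lambda_L\le\frac{\lambda^{(1)}+\dots+\lambda^{(k)}}{k}\le\frac{n\,|Q+F|}{k}+4k ,\tag{8}$$

where the $\lambda^{(j)}$ belong to the region $Q+F$.

For the converse, take an $\alpha$-representation $S$ and a unit vector $\xi$. Let $\zeta_a$ be circular complex Gaussian variables with $E\,\zeta_a\bar\zeta_b=(S_a\xi,S_b\xi)$. Choose $2M>n$ orthonormal orbitals $\chi_i$ inside the cell at the origin, and let $c^\dagger_{a,i}$ create $t_a\chi_i$. Average over $\zeta$ the BCS product states

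$$\prod_a\prod_{i=1}^M\frac{1+\eta\zeta_a\,c^\dagger_{a,2i-1}c^\dagger_{a,2i}}{\sqrt{1+\eta^2|\zeta_a|^2}}\,|0\rangle,\qquad\text{with $\eta>0$ fixed by}\quad 2M\,E\frac{\eta^2|\zeta_0|^2}{1+\eta^2|\zeta_0|^2}=n .\tag{9}$$

A translation $t_b$ replaces $\zeta$ by $\zeta'_{a+b}=e^{-i\pi\alpha\cdot(b\times a)}\zeta_a$. By (6), $\zeta'$ has the same covariance as $\zeta$. The averaged state is therefore homogeneous.

Put $\Phi_0=(2M)^{-1/2}\sum_i(\chi_{2i-1}\otimes\chi_{2i}-\chi_{2i}\otimes\chi_{2i-1})$ and $\Phi=\sum_{a\in Q}\gamma_aT_a\Phi_0$, a unit vector. In the state (9), $P(\Phi)$ has expectation

$$W=\sqrt{2M}\sum_a\bar\gamma_aw_a,\qquad w_a=\frac{\eta\zeta_a}{1+\eta^2|\zeta_a|^2}.$$

Conditioning on $\zeta_a$ gives $E\,w_a\bar\zeta_b=\tau E\,\zeta_a\bar\zeta_b$, where $\tau=E\,w_0\bar\zeta_0=n/(2M\eta)$. With $W_0=\sum\bar\gamma_a\zeta_a$ we obtain

$$\lambda_L\ge E|W|^2\ge\frac{|E\,W\overline{W_0}|^2}{E|W_0|^2}=n\,\frac\tau\eta\,\Big\|\sum_{a\in Q}\gamma_aS_a\xi\Big\|^2 .\tag{10}$$

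As $M\to\infty$ we have $\eta\to0$ and $\tau/\eta\to1$. Thus the supremum of $\lambda_L$ over homogeneous states is at least $nK_\alpha(Q)$.

It remains to evaluate $K_\alpha(Q)$. We use three properties of $K$.

(i) Call a subgroup $A\subset\mathbb Z^3$ *commuting* if $\alpha\cdot(a\times b)$ is an integer for all $a,b\in A$. The $S_a$ with $a\in A$ then commute and have common approximate eigenvectors. Choosing the phases of $\gamma_a$ accordingly gives $K_\alpha(F)=|F|$ whenever $F$ lies in one coset of $A$.

(ii) Let $\alpha=p/q$ with $p\in\mathbb Z^3$ and $\gcd(q,p_1,p_2,p_3)=1$. A change of basis in $SL_3(\mathbb Z)$ makes $p=(0,0,p_3)$. In that basis $q\mathbb Z\times\mathbb Z\times\mathbb Z$ is a commuting subgroup of index $q$. The subgroup $Z=\mathbb Zp+q\mathbb Z^3$ has index $q^2$, and its elements commute with every $S_a$.

In an irreducible representation $Z$ acts by scalars, and the first two generators are, up to phases, the $q\times q$ clock and shift matrices. Hence $|{\rm Tr}\,S_a^\dagger S_b|$ equals $q$ if $a-b\in Z$ and vanishes otherwise. It suffices to take irreducible representations in (7). Bounding the operator norm by the Hilbert–Schmidt norm, we get

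$$K_{p/q}(F)\le q\,\max_b|F\cap(b+Z)| .\tag{11}$$

(iii) If $F$ lies within distance $\varrho$ of a line parallel to $\delta\in\mathbb R^3$, then

$$K_\alpha(F)\le e^{\pi|\delta|\varrho^2}K_{\alpha+\delta}(F).\tag{12}$$

To see this, identify the oriented plane perpendicular to $\delta$ with $\mathbb C$. Let $z(a)$ be $\sqrt{\pi|\delta|}$ times the projection of $a$, and let $z_0$ be the image of the line. The oscillator displacement operators $\mathcal D(z(a))$ form a $\delta$-representation, so $S_a\otimes\mathcal D(z(a))$ is an $(\alpha+\delta)$-representation. The coherent-state matrix elements $m_a=\langle z_0|\mathcal D(z(a))|0\rangle$ obey $|m_a|^2=e^{-|z(a)-z_0|^2}\ge e^{-\pi|\delta|\varrho^2}$. The same matrix element of $\sum(\gamma_a/m_a)S_a\otimes\mathcal D(z(a))$ equals $\sum\gamma_aS_a$, and (12) follows.

Now define

$$D=D_L(\alpha)=\min\Big\{\min_{q\ge1,\;p\in\mathbb Z^3}\big(q+L^2|q\alpha-p|\big),\ \min_{0\ne g\in\mathbb Z^3,\;k\in\mathbb Z}\big(L|g|+L^3|g\cdot\alpha-k|\big)\Big\},\tag{13}$$

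with $q$ an integer. The first minimum is small when the field is nearly commensurate with the crystal. The second is small when a family of lattice planes, with Miller indices $g$, carries nearly integer flux per cell. In the following estimates $\lesssim$ denotes an inequality up to an absolute constant.

Suppose that $D$ is attained at $(q,p)$, necessarily coprime. Put $\delta=p/q-\alpha$. By (ii), $Q$ is covered by $J=q$ cosets of a subgroup that is commuting for $\alpha+\delta$.

Suppose instead that $D$ is attained at $(g,k)$. Put $\delta=-(g\cdot\alpha-k)g/|g|^2$, and write $g=lg_0$ with $g_0$ primitive and $l\ge1$. The lattice plane $g_0\cdot a=0$ has a basis with $b_1\times b_2=g_0$. The vectors $lb_1,b_2$ generate a commuting subgroup for $\alpha+\delta$, since $(\alpha+\delta)\cdot g=k$. The block meets $\lesssim L|g_0|$ parallel planes, so it is covered by $J\lesssim L|g|$ cosets.

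In either case, if $\delta\neq0$, cover $Q$ also by $\lesssim1+|\delta|L^2$ cylinders of radius $|\delta|^{-1/2}$ parallel to $\delta$. This cuts $Q$ into $\lesssim J(1+|\delta|L^2)\lesssim D$ pieces. For the largest piece $F$, (iii) and (i) give

$$K_\alpha(Q)\ge K_\alpha(F)\ge e^{-\pi}K_{\alpha+\delta}(F)=e^{-\pi}|F|\gtrsim L^3/D .\tag{14}$$

The opposite bound needs a suitable rational approximation to $\alpha$. Consider the mutually dual lattices of determinant one in $\mathbb R^4$,

$$\Lambda=\{(L^{-3/2}k,\ L^{1/2}(m-k\alpha))\},\qquad\Lambda^*=\{(L^{3/2}(g\cdot\alpha-k),\ L^{-1/2}g)\},\tag{15}$$

where $k\in\mathbb Z$ and $m,g\in\mathbb Z^3$. Minkowski's linear forms theorem [12] provides a non-zero point of $\Lambda$ with $|x_0|\le1$ and $|x_1|,|x_2|,|x_3|<1$. It has $k\ne0$, so $D\le3L^{3/2}$.

Every non-zero vector of $\Lambda$ or $\Lambda^*$ has length at least $D/(3L^{3/2})$. This follows from (13) when $k\ne0$ in $\Lambda$ or $g\ne0$ in $\Lambda^*$, and the remaining vectors have length at least one.

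By Hermite's reduction theorem, $\Lambda$ has a basis with $1\le|v_1||v_2||v_3||v_4|\le(4/3)^3<3$. The dual basis then obeys $|v_j^*|\le3/|v_j|$. Consequently

$$|v_j|+|v_j|^{-1}\lesssim L^{3/2}/D,\qquad j=1,\dots,4 .\tag{16}$$

Expanding $(1,0,0,0)$ in the dual basis shows that some $v_j$ has first component at least $|v_j|/12$ in modulus. Call it $v_1$. Let $(k,m)=(q,p)$ be its integers, with the sign chosen so that $q>0$. They are coprime, and

$$\tfrac1{12}L^{3/2}|v_1|\le q\le L^{3/2}|v_1|,\qquad|\alpha-p/q|\le12/L^2 .\tag{17}$$

By (12) and (11), $K_\alpha(Q)$ is $\lesssim q$ times the number of $a\in Z$ with $|a|\le2L$.

To count these points, write $a=qm-kp$. The vector $y=(0,L^{1/2}a/q)$ differs from a point of $\Lambda$ by $(k/q)v_1$. Hence $v_j^*\cdot y$ is an integer for $j=2,3,4$. These three integers determine $a$, because $v_1$ has a non-zero first component. By (17) they have modulus at most $72/(|v_1||v_j|)$. Therefore

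$$K_\alpha(Q)\lesssim L^{3/2}|v_1|\prod_{j=2}^4\Big(1+\frac1{|v_1||v_j|}\Big)\le L^{3/2}\sum_{j=1}^4\Big(|v_j|+\frac1{|v_j|}\Big)\lesssim\frac{L^3}{D}.\tag{18}$$

In the middle step we expanded the product into its eight terms and used $\prod_j|v_j|\ge1$.

By (18), we may apply (8) with $F=Q$ and an integer $k$ comparable to $D$. Since $|Q+Q|\le8L^3$ and $D\le9L^3/D$, this gives $\lambda_L\lesssim(n+1)L^3/D$. Together with (10) and (14) we have the main result. *There is an absolute constant $C$ such that, for every field, every $L\ge1$ and every density $n$,*

$$\frac{1}{C\,D_L(\alpha)}\ \le\ \sup\frac{\lambda_L}{N}\ \le\ \frac{C\,(1+1/n)}{D_L(\alpha)},\tag{19}$$

*where the supremum is over homogeneous states.*

In infinite volume the constant can be found exactly. If some $\alpha_i$ is irrational, then $D_L\to\infty$. If $\alpha=p/q$ in lowest terms, let $F$ consist of $q^2$ representatives of the cosets of $Z$. Then $K_\alpha(F)\le q$ by (11), and (8) holds with $k=q$ and $|Q+F|/L^3\to1$.

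In the other direction, take in (10) a common eigenvector $\xi$ of the commuting subgroup of index $q$. The resulting state does not depend on $L$. Some coset contains at least $L^3/q$ points of $Q$, so $\lambda_L\ge(\tau/\eta)N/q$. *Thus, at every density,*

$$\sup\ \limsup_{L\to\infty}\frac{\lambda_L}{N}=\begin{cases}1/q&\text{if $\alpha_1,\alpha_2,\alpha_3$ have least common denominator $q$,}\\ 0&\text{if some $\alpha_i$ is irrational.}\end{cases}\tag{20}$$

So a condensate fraction $f>0$ makes every ${\bf B}\cdot({\bf a}\times{\bf b})$ a multiple of $\phi_0/q$, for one integer $q\le1/f$. The integer quantization of [4, 5] follows from $f>1/2$ alone, and no smaller threshold suffices. If at most $j$ eigenvalues are of order $N$, the first inequality in (8) gives $f\le jf/q$, that is, $q\le j$. The single condensate of [5] is the case $j=1$.

A non-zero $\alpha$ with denominator $q$ has $|\alpha|\ge1/q$, so $f\le|\alpha|$ in any non-zero field. For a cubic cell of side 1 Å and $B=10^3$ G, this is about $5\times10^{-7}$.

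Eq. (19) also gives the tolerance in a finite block. Put $C'=C(1+1/n)$ and suppose that $\lambda_L/N\ge f>C'/L$. Then $D<L$, so the first minimum in (13) is the relevant one, and there are $q,p$ with

$$q\le\frac{C'}{f},\qquad L^2\Big|\alpha-\frac pq\Big|\le\frac{C'}{fq}.\tag{21}$$

The flux through an entire face of the block is therefore within a bounded number of quanta of a commensurate value, however large the block.

At the other extreme, the Borel–Cantelli lemma gives $|q\alpha-p|\ge q^{-1/3-o(1)}$ and $|g\cdot\alpha-k|\ge|g|^{-3-o(1)}$ for almost every $\alpha$. For such fields $D=L^{3/2-o(1)}$, and the largest attainable eigenvalue is $N^{1/2+o(1)}$.

So far we have kept the assumption of homogeneity. A vortex lattice held in place by the walls need not satisfy it, even in the continuum. We now exclude ODLRO in that situation by a different argument. Take ${\bf B}\ne0$ along $z$, in units with $\hbar=2m=eB/\hbar c=1$. Consider $N$ electrons at fixed density in a cube with Dirichlet walls, with

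$$H=\sum_j\boldsymbol\pi_j^2+\sum_{i<j}V({\bf r}_i-{\bf r}_j)+\sum_jV_c({\bf r}_j)+H_{\rm Zeeman},\qquad\boldsymbol\pi=-i\nabla+\tfrac12\hat{\bf z}\times{\bf r}.\tag{22}$$

Let $N_x$ count the electrons in the unit cube centred at $x\in\mathbb Z^3$. We assume that $V$ is radial, of class $C^2$, of finite range $r_0$, and superstable [13]:

$$\sum_{i<j}V({\bf r}_i-{\bf r}_j)\ge A\sum_xN_x^2-A'N,\qquad A>0 .\tag{23}$$

It may have an attractive part. The potential $V_c$ is bounded, and its first and second derivatives perpendicular to ${\bf B}$ are bounded by $\kappa$. Thus $\kappa=0$ for a continuum, and also for layers perpendicular to the field.

Let $\rho=e^{-\beta H}/\mathcal Z(\beta)$ with $0<\beta<\infty$, and let $\lambda$ be the largest eigenvalue of its $\rho_2$. From here on, constants may depend on $\beta$, $B$, the density, $V$ and $\sup|V_c|$, but not on $N$ or $\kappa$.

Convexity of $\log\mathcal Z$ gives $\frac\beta2\langle H\rangle\le\log\mathcal Z(\beta/2)-\log\mathcal Z(\beta)$. By (23) and the diamagnetic inequality, $\mathcal Z(\beta/2)\le e^{O(N)}({\rm Tr}\,e^{-\beta\boldsymbol\pi^2/2})^N/N!\le e^{O(N)}$. A Slater determinant of disjoint magnetic translates of one orbital gives $\mathcal Z(\beta)\ge e^{-O(N)}$. Hence $\langle H\rangle\lesssim N$, and (23) yields

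$$\Big\langle\sum_j\boldsymbol\pi_j^2\Big\rangle+\sum_xm_x^2\lesssim N,\qquad m_x=\langle N_x^2\rangle^{1/2}.\tag{24}$$

Put $R=\min(N,1/\kappa)^{1/40}$ and $\ell=\log R$. Since $\lambda\le N$, it is enough to treat large $R$. In cylindrical coordinates $(r,\varphi,z)$ define $s=(r^4+z^2)^{1/4}$. This length obeys the triangle inequality, and an $s$-ball of radius $t\ge1$ contains $O(t^4)$ integer points.

Let $\Phi$ be a normalized eigenfunction belonging to $\lambda$. Choose $s_1=R$ or $s_1=R^3$, and set $s_2=Rs_1$. The two possible intervals $I=(s_1/2,\,2s_2)$ are disjoint. We choose $s_1$ so that $|\Phi|^2$ has weight at most $1/2$ on $s({\bf r}_1-{\bf r}_2)\in I$.

Call $x$ *interior* if the $s$-ball of radius $2s_2$ about $x$ lies in the box. For such an $x$, use coordinates and the symmetric gauge centred at $x$. Fix a smooth function $\Theta$ equal to $\pi/2$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and define

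$$\theta=\Theta\Big(\frac{\log(s/s_1)}{\ell}\Big),\qquad h=-\frac{\partial_r\theta}{r},\qquad(u_t\psi)(r,\varphi,z)=e^{it(\theta+r^2h/2)}\,\psi(r,\varphi+th,z).\tag{25}$$

The $u_t$ form a unitary group that preserves the form domain of $\boldsymbol\pi^2$. They equal $e^{it\pi/2}$ for $s\le s_1$ and $1$ for $s\ge s_2$. In between, differentiation gives

$$|\partial_z\theta|+|h|+s|\nabla h|\lesssim\frac1{\ell s^2}.\tag{26}$$

Using $-i\partial_\varphi=r\pi_\varphi-r^2/2$, we find

$$u_t^\dagger\pi_\varphi u_t=\pi_\varphi,\qquad u_t^\dagger\pi_ru_t=\pi_r+t\,r(\partial_rh)\pi_\varphi,\qquad u_t^\dagger\pi_zu_t=\pi_z+t\big(\partial_z\theta+r(\partial_zh)\pi_\varphi\big).\tag{27}$$

The rotation has cancelled the term $\partial_r\theta$ that a pure phase twist would produce. This is where ${\bf B}\ne0$ is used.

Let $U=u_1^{\otimes N}$ and $\epsilon_x=\beta\langle U^\dagger HU+UHU^\dagger-2H\rangle$. Let $w=\ell^{-2}s^{-4}$ for $s\in I$, and $w=0$ otherwise. The Zeeman term commutes with $U$. The other terms contribute to $\epsilon_x$ as follows.

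* In the kinetic energy the terms linear in $t$ cancel. By (26) and (27), the remainder is $\lesssim\boldsymbol\pi\cdot w\boldsymbol\pi+w$ for each electron.
* For $|t|\le1$ an electron moves by at most $r|h|\le1$, so only pairs closer than $r_0+2$ affect the interaction. Since $V$ is radial, only their relative rotation angle $t\,\Delta h$ matters, and $|\Delta h|\lesssim\ell^{-1}s^{-3}$. The second $t$-derivative of their interaction is $\lesssim(\Delta h)^2(r^2+r)\lesssim w$.
* The second $t$-derivative of $V_c$ is $\lesssim\kappa h^2(r^2+r)\lesssim w$, because $\kappa s_2^2\le1$.

Each dyadic shell in $s$ contributes $O(\ell^{-2})$ to $\sum_xw({\bf r}-x)$. There are $O(\ell)$ shells, so this sum is $\lesssim1/\ell$ for every ${\bf r}$. The number of close pairs is $\lesssim\sum_xN_x^2$. By (24),

$$\sum_{x\ {\rm interior}}\epsilon_x\lesssim N/\ell .\tag{28}$$

As in the method of Fröhlich and Pfister [14], $\epsilon_x$ is the sum of the relative entropies of $U\rho U^\dagger$ and $\rho'=U^\dagger\rho U$ with respect to $\rho$. Both are non-negative, and ${\rm Tr}\,\rho'(\log\rho'-\log\rho)\ge-2\log{\rm Tr}\sqrt{\rho'}\sqrt\rho$ [15]. So $\Delta_x=\sqrt\rho-\sqrt{\rho'}$ has Hilbert–Schmidt norm

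$$\|\Delta_x\|^2=2-2\,{\rm Tr}\sqrt{\rho'}\sqrt\rho\le\min(2,\epsilon_x).\tag{29}$$

Let $\Phi_x$ be the part of $\Phi$ with ${\bf r}_1$ in the cube $x$ and $s({\bf r}_1-{\bf r}_2)\notin I$. Then $\sum_x\|\Phi_x\|^2\ge1/2$. For interior $x$, the operator $\tilde u=u_1\otimes u_1$ multiplies $\Phi_x$ by $-1$ where the pair is small, and by $i$ where it is large. Since $\rho_2\Phi=\lambda\Phi$,

$$\lambda\|\Phi_x\|^2\le{\rm Re}\,(\Phi,\rho_2(1-\tilde u)\Phi_x)={\rm Re}\,{\rm Tr}\,(\rho-\rho')P_x^\dagger P+{\rm Re}\,((\tilde u-1)\Phi,\rho_2\tilde u\Phi_x),\tag{30}$$

where $P=P(\Phi)$ and $P_x=P(\Phi_x)$.

In Hilbert–Schmidt products, the trace equals $(P_x\Delta_x,P\sqrt\rho)+(P_x\sqrt{\rho'},P\Delta_x)$. Since $U$ commutes with $N_x$, the number $m_x$ is the same in $\rho$ and $\rho'$. Hence $\|N_x^{1/2}\Delta_x\|^2\le\|\Delta_x\|\,\|N_x\Delta_x\|\le2m_x\|\Delta_x\|$. By (2) and (29), the trace has modulus at most $3\|\Phi_x\|(Nm_x)^{1/2}\epsilon_x^{1/4}$.

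Again by (2), the last term of (30) is at most $\|\Phi_x\|(Nm_x)^{1/2}\omega_x$, where $\omega_x=\|(\tilde u-1)\Phi\|$. Accordingly,

$$\lambda^2\|\Phi_x\|^2\lesssim Nm_x\big(\epsilon_x^{1/2}+\omega_x^2\big).\tag{31}$$

We now sum over $x$. By (24) and (28), $\sum m_x\epsilon_x^{1/2}\lesssim N\ell^{-1/2}$. The operator $\tilde u-1$ vanishes unless one of the two electrons is within $s$-distance $s_2$ of $x$, so $\sum\omega_x^2\lesssim s_2^4\le N^{2/5}$. Since $m_x\lesssim N^{1/2}$, this gives $\sum m_x\omega_x^2\lesssim N^{9/10}$.

There remain $\lesssim N^{2/3}s_2^2\le N^{13/15}$ cubes that are not interior. For these, $\lambda\|\Phi_x\|^2=(\Phi,\rho_2\Phi_x)$ and (2) give $\lambda^2\|\Phi_x\|^2\le Nm_x$. By (24), their $m_x$ sum to $O(N^{14/15})$.

Altogether $\lambda^2/2\lesssim N^2(\ell^{-1/2}+N^{-1/15})$. *For the Gibbs state of (22), in any non-zero field and at any positive temperature, we therefore have*

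$$\frac\lambda N\le\frac{\rm const}{[\log\min(N,1/\kappa)]^{1/4}}\qquad\text{whenever }\min(N,1/\kappa)\ge2 .\tag{32}$$

For $\kappa=0$, ODLRO thus implies ${\bf B}=0$, with no hypothesis on the symmetry of the state or the form of $\rho_2$. In a crystal, whatever condensate survives the field disappears as the potential becomes flat across the field.

The physical mechanism behind (32) is known. Maki and Takayama [16] found divergent fluctuations about the Abrikosov solution. Moore [17] argued within Ginzburg–Landau theory that shear of the flux lines destroys phase coherence, with three as the marginal dimension when the field does not fluctuate. Kapustin and Spodyneiko [18] obtained related theorems for systems that conserve dipole moment. We know of no earlier proof for the interacting Hamiltonian (22).

The two results have different limits. The states (9) show that (19) and (20) are the best consequences of homogeneity, but we do not claim that they are equilibrium states of a given Hamiltonian. Eq. (32) does concern equilibrium, but its rate is not claimed to be optimal. It does not cover zero temperature, unscreened Coulomb forces, or a vortex lattice strongly pinned by the crystal. In both results, as in [5], the field is prescribed.

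**References**

[1] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[2] G. L. Sewell, J. Stat. Phys. **61**, 415 (1990); J. Math. Phys. **38**, 2053 (1997).

[3] H. T. Nieh, G. Su and B.-H. Zhao, Phys. Rev. B **51**, 3760 (1995).

[4] C.-A. Piguet, D. F. Wang and C. Gruber, arXiv:cond-mat/9603141.

[5] S.-S. Feng and D.-P. Zhu, arXiv:cond-mat/9902115.

[6] M. A. Rampp and J. Schmalian, arXiv:2202.01791.

[7] D. Shaffer, J. Wang and L. H. Santos, Phys. Rev. B **104**, 184501 (2021).

[8] R. Reuvers, arXiv:2612.22877, Theorem 1 and Remark II.2.

[9] M. R. Christiansen, arXiv:2305.00834.

[10] J. Zak, Phys. Rev. **134**, A1602 (1964).

[11] M. Ruzhansky, S. Shaimardan and K. Tulenov, arXiv:2402.17353.

[12] J. W. S. Cassels, *An Introduction to the Geometry of Numbers* (Springer, 1959).

[13] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[14] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981).

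[15] E. A. Carlen and E. H. Lieb, J. Math. Phys. **55**, 042201 (2014).

[16] K. Maki and H. Takayama, Prog. Theor. Phys. **46**, 1651 (1971).

[17] M. A. Moore, Phys. Rev. B **45**, 7336 (1992).

[18] A. Kapustin and L. Spodyneiko, arXiv:2208.09056.
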